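\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{prop}[Theorem]{Proposition}

\def\depth{\operatorname{depth}}
\def\reg{\operatorname{reg}}
\def\supp{\operatorname{supp}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\a{{\mathbf a}}
\def\b{{\mathbf b}}
\def\e{{\mathbf e}}
\def\g{{\mathbf g}}
\def\u{{\mathbf u}}
\def\v{{\mathbf v}}
\def\one{{\mathbf 1}}
\def\B{{\mathcal B}}
\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\G{{\Gamma}}

\begin{document}

\title[Initial ideals of toric ideals of graphs]{Depth and regularity of initial ideals\\ of toric ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the initial ideals of the toric ideal of a simple graph $\G$ by means of cheapest matchings of vertex weighted graphs. For every monomial order, the quotient by the initial ideal is Cohen--Macaulay or has depth at least $6$. This proves a conjecture of Hibi, Higashitani, Kimura and O'Keefe without its normality assumption. The regularity of the quotient is at most $2\nu(\G)-2$, where $\nu(\G)$ is the matching number. As an application, we find the largest regularity of the edge ring, and of the Rees algebra of the edge ideal, among graphs with a given matching number.
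\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and $\G$ a simple graph with vertex set $V=\{1,\dots,n\}$ and edge set $E\neq\emptyset$. The {\em edge ring} $k[\G]$ is the subalgebra of $k[x_1,\dots,x_n]$ generated by the products $x_ix_j$, $ij\in E$. It has the presentation $S/I_\G$, where $S=k[T_e\mid e\in E]$ is standard graded and $I_\G$ is the {\em toric ideal} of $\G$. Throughout, $J$ denotes the initial ideal of $I_\G$ for an arbitrary monomial order. \smallskip

Our first aim is to bound $\depth S/J$ from below. This depth may be small even when $k[\G]$ is normal. Indeed, for all $6\le d\le n$, Hibi, Higashitani, Kimura and O'Keefe \cite{HHKO} constructed a connected non-bipartite graph on $n$ vertices with normal edge ring and an order for which $\depth S/J=d$. They conjectured that $\depth S/J\ge 6$ for every order whenever $\G$ is connected and non-bipartite, $n\ge6$, and $k[\G]$ is normal. Our second aim is to bound $\reg S/J$ from above. This also bounds $\reg k[\G]$ and the degrees in all reduced Gr\"obner bases of $I_\G$. \smallskip

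Herzog and Hibi \cite{HH2} proved that $\reg k[\G]$ is at most the matching number $\nu(\G)$ if $\G$ is connected and $k[\G]$ is normal. They asked whether the regularity remains bounded in terms of $\nu(\G)$ without normality. In \cite{HH3} they showed that the Rees algebra of the edge ideal has regularity at most $\nu(\G)+1$ if it is normal. These results rest on the Cohen--Macaulay property, which is lost for general edge rings and for initial ideals of normal ones. For arbitrary graphs with $n\ge4$, Tatakis and Thoma \cite{TT} showed that $J$ is generated in degrees at most $n-2$, but this does not control the higher syzygies. \smallskip

We start from an idea of Hien, Lam and Trung \cite{HLT}. To study saturations of powers of edge ideals, they view a monomial $x^\a$ as a vertex weighted graph $\G_\a$ and use alternating walks to follow its matchings when the weight of one vertex is changed. In our situation the monomials outside $J$ are the cheapest perfect matchings of the graphs $\G_\a$ for suitable edge costs. We sort them by their response to perturbations and obtain filtrations of $S/J$ with simple factors. Optimal values of matching problems have been used to order the faces of complexes by Aharoni, Holzman and Jiang \cite{AHJ}, and to filter quotients of symbolic powers by Chen and Hu \cite{CH}. \smallskip

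Perturbing the odd set inequalities of Edmonds, we show that either $S/J$ is Cohen--Macaulay or its depth is at least the total length of some pair of disjoint odd cycles (see Theorem \ref{depth}). This proves the conjecture of \cite{HHKO}, with no assumption of normality. \smallskip

Perturbing the weights of the vertices, we show that $\reg S/J\le2\nu(\G)-2$ (see Theorem \ref{main}). The main tool is an estimate for weighted graphs which acquire a perfect matching when any one weight is lowered (see Theorem \ref{critical}). It follows that the regularities of edge rings of graphs with matching number $m$ are exactly $0,1,\dots,2m-2$, which answers the question of Herzog and Hibi in the sharpest form. For Rees algebras of edge ideals the largest regularity is $2m$.

\section{Standard monomials and weighted graphs}

In this section we translate the problem into the language of matchings. Let $\e_i$ be the $i$-th unit vector of $\ZZ^V$. We identify an edge with the corresponding unit vector of $\ZZ^E$ and define the linear map $A:\RR^E\to\RR^V$ by $A(ij)=\e_i+\e_j$. For a vector $\u$ we write $|\u|$ for the sum of its entries and $\u(F)$ for the sum of those indexed by $F$. The indicator vector of $F$ is $\one_F$. \smallskip

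For $\a\in\NN^V$, let $\G_\a$ be the subgraph induced on $\supp\a$, where the vertex $i$ has weight $a_i$. As in \cite{HLT}, a {\em matching} of $\G_\a$ is a family of edges, repetitions allowed, which uses each vertex $i$ at most $a_i$ times. Thus it is a vector $\u\in\NN^E$ with $A\u\le\a$. It is {\em perfect} if $A\u=\a$.

Let $c\in\RR^E$ be {\em generic}, that is, with entries linearly independent over $\QQ$. The {\em cost} $c(\u)=\sum c_eu_e$ then determines an integer vector $\u$. We call $\u\in\NN^E$ {\em cheapest} if it has the least cost among the perfect matchings of $\G_{A\u}$. A subfamily of a cheapest matching is cheapest.

\begin{lem}\label{standard}
There is a generic $c$ such that $T^\u\notin J$ if and only if $\u$ is cheapest.
\end{lem}

\begin{proof}
The vectors $c$ for which the initial term of each binomial of the reduced Gr\"obner basis is the more expensive one form a non-empty open set \cite[Proposition 1.11]{St}. Choose a generic $c$ in it. Each $\G_\a$ which has a perfect matching has exactly one perfect matching $\u$ with $T^\u\notin J$. All the others reduce to it, and each reduction step lowers the cost.
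\end{proof}

We fix such a vector $c$ and let $\M$ be the set of all cheapest matchings. A {\em piece} of $\zeta\in\ZZ^E$ is an integer vector $\eta$ such that each $\eta_e$ lies between $0$ and $\zeta_e$. The next lemma also holds if parallel edges are allowed.

\begin{lem}\label{walk}
Let $\u,\v$ be cheapest matchings and $\zeta=\v-\u$.\par
{\rm (i)} No non-zero piece of $\zeta$ lies in $\ker A$.\par
{\rm (ii)} Assume that $A\zeta=\pm\e_i\pm\e_j\neq0$. Then there is a walk from $i$ to $j$ which passes each edge $e$ exactly $|\zeta_e|$ times and along which the signs of $\zeta$ alternate. Its first and last edges have the signs of $\e_i$ and $\e_j$. Moreover, $|\zeta_e|\le2$ for all $e$, and if $i=j$, the walk meets $i$ only at its ends.
\end{lem}

\begin{proof}
If $\eta\ne0$ is a piece in $\ker A$, then $\u+\eta$ is cheaper than $\u$ or $\v-\eta$ is cheaper than $\v$. This proves (i).

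For (ii), take $|\zeta_e|$ copies of each edge $e$ and pair positive with negative copies at each vertex as far as possible. This decomposes $\zeta$ into a walk from $i$ to $j$ and closed alternating walks of even length. By (i) there are none of the latter, and the walk has no closed subwalk of positive even length. Two passages of an edge in the same direction would give such a subwalk. If $i=j$, the length is odd, so an intermediate visit to $i$ would also give one.
\end{proof}

A set $\B\subseteq\NN^E$ is {\em convex} if it contains every integer vector lying componentwise between two of its elements. Then the monomials $T^\u$, $\u\in\B$, form a basis of a subquotient $k[\B]$ of $S$, in which $T_eT^\u=0$ if $\u+e\notin\B$. For instance, $k[\M]=S/J$.

\begin{lem}\label{filter}
Let $\phi$ be a non-increasing map from a convex set $\B$ to a finite totally ordered set. Then its non-empty fibers $\B_1,\dots,\B_r$ are convex, and $k[\B]$ has a $\ZZ^E$-graded filtration with factors $k[\B_i]$. In particular,
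$$\depth k[\B]\ge\min_i\depth k[\B_i],\qquad \reg k[\B]\le\max_i\reg k[\B_i].$$
\end{lem}

\begin{proof}
For each value $\theta$, the monomials $T^\u$ with $\phi(\u)\le\theta$ span a submodule. The inequalities follow from the long exact sequences of local cohomology.
\end{proof}

\section{Depth of initial ideals}

The purpose of this section is to filter $S/J$ so that every factor but one has a regular sequence given by two odd cycles. For $\emptyset\ne B\subsetneq V$ let $\delta B$ be the set of edges with exactly one end in $B$. The pair $\{B,V\setminus B\}$ is a {\em cut}, which we name by either of its {\em shores} $B$ and $V\setminus B$. Two cuts {\em cross} if each shore of one meets each shore of the other. Note that $\u(\delta B)\equiv(A\u)(B)\pmod2$ for $\u\in\NN^E$. We use the following theorem of Edmonds.

\begin{Theorem}\label{Edmonds}\cite[Chapter 31]{Sc}
The convex hull of the perfect matchings of $\G_\a$ is the set of all real vectors $\v\ge0$ such that $A\v=\a$ and $\v(\delta B)\ge1$ whenever $\a(B)$ is odd. Here $|\a|$ is assumed to be even.
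\end{Theorem}

Assign to the cuts numbers $\omega(B)\in(1,2)$ which are linearly independent over $\QQ$ and satisfy
$$\omega(B\cap B')+\omega(B\cup B')<\omega(B)+\omega(B')$$
whenever $B$ and $B'$ cross. A small perturbation of $1+|B|(n-|B|)/n^2$ will do.

Let $\u\in\M$. We call a cut $B$ {\em thin} for $\u$ if $\u(\delta B)\le1$. Let $L(\u)$ be the problem of minimizing $c(\xi)$ over all $\xi\in\RR^E$ with
$$A\xi=0,\qquad \xi_e\ge0\ \text{ if }u_e=0,\qquad \xi(\delta B)\ge-\omega(B)\ \text{ if $B$ is thin}.$$
The dual problem is to maximize $-\sum_B\omega(B)z_B$ over all $y\in\RR^V$ and all $z\ge0$ supported on the thin cuts such that
\begin{equation}\label{dual}
c_e\ge y_i+y_j+\sum_{B:\,e\in\delta B}z_B\quad\text{for }e=ij\in E,\quad\text{with equality if }u_e>0.
\end{equation}

\begin{lem}\label{LP}
The problem $L(\u)$ has a unique optimal solution $\xi$, and all optimal dual solutions have the same $z$. If $\u\le\u'$ in $\M$, the optimal value of $L(\u')$ is at most that of $L(\u)$. If the values are equal, then $\u$ and $\u'$ have the same $\xi$ and $z$.
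\end{lem}

\begin{proof}
The zero vector is feasible. If $\eta$ is a recession direction of the feasible set, then $\u+\epsilon\eta$ satisfies the conditions of Theorem \ref{Edmonds} for $\a=A\u$ and small $\epsilon>0$. Hence $c(\eta)\ge0$, and the optimum exists. Both problems have rational constraint matrices, so the direction spaces of their optimal faces are spanned by rational vectors. Uniqueness now follows from the linear independence of the $c_e$ and of the $\omega(B)$. Finally, passing from $\u$ to $\u'$ enlarges the primal feasible set and shrinks the dual one.
\end{proof}

In this section a {\em class} is the set of all $\u\in\M$ with a given pair $(\xi,z)$. There are only finitely many problems $L(\u)$. Ordering the classes by their optimal values, we see from Lemma \ref{filter} that $S/J$ is filtered by the modules $k[\B]$, where $\B$ runs over the classes.

We need two observations on cuts. If $Y$ is the set of edges between $B\setminus B'$ and $B'\setminus B$, then
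\begin{equation}\label{cutid}
\one_{\delta B}+\one_{\delta B'}=\one_{\delta(B\cap B')}+\one_{\delta(B\cup B')}+2\cdot\one_Y.
\end{equation}

\begin{lem}\label{cuts}
{\rm (i)} Let $\u\in\NN^E$ with $\u(\delta B)=\u(\delta B')=1$. After replacing $B'$ by its complement if necessary, $\u(\delta(B\cap B'))=\u(\delta(B\cup B'))=1$ and $\u(Y)=0$.\par
{\rm (ii)} Let $A\xi=0$. If the edges of $\supp\xi$ inside $B$ form a bipartite graph and $\xi$ is negative on at most one edge of $\delta B$, then $\xi(\delta B)\ge0$.
\end{lem}

\begin{proof}
(i) For the weights $A\u$, the sets $B$, $B'$ and $V\setminus B'$ have odd weight. We may thus assume that $B\cap B'$ has odd weight, and then so has $B\cup B'$. Hence $\u$ has an edge in both cuts, and \eqref{cutid} gives the assertion.

(ii) Add the equations $(A\xi)_i=0$, $i\in B$, with signs given by the bipartition. We get $\sum_{e\in\delta B}\pm\xi_e=0$. So the absolute value of a negative entry is at most the sum of the other entries.
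\end{proof}

\begin{prop}\label{cycles}
Let $\B$ be a class with $z\ne0$. Then $\G$ has vertex-disjoint odd cycles $C_1,C_2$ such that the variables $T_e$, $e\in C_1\cup C_2$, form a regular sequence on $k[\B]$.
\end{prop}

\begin{proof}
Let $\u\in\B$ and let $(y,z)$ be an optimal dual solution. If $z_B>0$, complementary slackness gives $\xi(\delta B)=-\omega(B)<-1$. Hence $\u(\delta B)=1$, and the edge of $\u$ in $\delta B$ is the only edge of $\delta B$ on which $\xi$ is negative.

No two cuts $B,B'$ of $\supp z$ cross. Otherwise we could decrease $z_B,z_{B'}$ and increase $z_{B\cap B'},z_{B\cup B'}$ by the same small amount, with shores chosen as in Lemma \ref{cuts}(i). By \eqref{cutid} this preserves \eqref{dual}, and it improves the objective.

Among the shores of the cuts of $\supp z$, choose two disjoint minimal ones $B_1,B_2$, one on each side of a fixed cut. Since no cuts cross, no cut of $\supp z$ splits $B_1$ or $B_2$. By complementary slackness,
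\begin{equation}\label{tight}
c_e=y_i+y_j\quad\text{for all edges $e=ij\in\supp\u\cup\supp\xi$ inside $B_1$ or inside $B_2$}.
\end{equation}

Let $f$ be the edge of $\delta B_1$ with $\xi_f<0$. In the graph on $B_1$ formed by the edges of $\supp\xi$, let $D_1$ be the component meeting $f$. Then $\xi(\delta D_1)\le\xi(\delta B_1)<0$. By Lemma \ref{cuts}(ii), this component contains an odd cycle $C_1$. In the same way we find $C_2$ in $B_2$. All these choices can be made from $\xi$ and $z$ alone.

Let $\u_0$ be the indicator vector of the edges on which $\xi$ is negative. Every element of $\B$ is $\ge\u_0$. It suffices to prove the following claim, which shows that $k[\B]$ is, up to a shift, the tensor product of $k[T_e\mid e\in C_1\cup C_2]$ with a module over the other variables. \smallskip

\noindent{\em Claim}. Let $\u\ge\u_0$ and $e\in C_1\cup C_2$. Then $\u\in\B$ if and only if $\u+e\in\B$. \smallskip

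Assume that $\u\in\B$, with optimal dual solution $(y,z)$. By \eqref{tight}, this solution satisfies \eqref{dual} for $\u+e$, and $(\u+e)(\delta B)=1$ for all $B\in\supp z$. If $\v\in\NN^E$ and $A\v=A(\u+e)$, then $\v(\delta B)$ is odd for these $B$. Therefore
$$c(\v)\ge\langle y,A\v\rangle+\sum_Bz_B=c(\u+e).$$
So $\u+e\in\M$. As $(y,z)$ is dual feasible for $\u+e$, Lemma \ref{LP} gives $\u+e\in\B$.

Conversely, assume that $\u'=\u+e\in\B$, say with $e\in C_1$. Then $\u\in\M$, and by Lemma \ref{LP} it is enough to show that $\xi$ is feasible for $L(\u)$. If not, there is a cut $B'$ with $\u(\delta B')=1$ and $\xi(\delta B')<-\omega(B')$. This cut is not thin for $\u'$, so $e\in\delta B'$.

In the graph on $B_1$ formed by the edges of $\supp\u'\cup\supp\xi$, let $D$ be the component containing $C_1$. By \eqref{tight} for $\u'$, the costs of its edges lie in the $\QQ$-span of $|D|$ numbers. So it has at most $|D|$ edges, and $C_1$ is its only cycle. Moreover, $\u(\delta D)=1$ and $\xi(\delta D)\le\xi(\delta B_1)<-1$. Apply Lemma \ref{cuts}(i) to $\u$, $D$ and $B'$. The set $D\cap B'$ does not contain $C_1$, so $\xi(\delta(D\cap B'))\ge0$ by Lemma \ref{cuts}(ii). Also $\xi(Y)\ge0$ because $\u(Y)=0$. Now \eqref{cutid} yields
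$$\xi(\delta(D\cup B'))\le\xi(\delta D)+\xi(\delta B')<-2.$$
But $D\cup B'$ contains both ends of $e$, so it is thin for $\u'$. This contradicts the feasibility of $\xi$ for $L(\u')$.
\end{proof}

\begin{Theorem}\label{depth}
If $\G$ has no two vertex-disjoint odd cycles, then $S/J$ is Cohen--Macaulay. Otherwise,
$$\depth S/J\ge\min\{|C_1|+|C_2|:\ C_1,C_2\text{ vertex-disjoint odd cycles of }\G\}.$$
\end{Theorem}

\begin{proof}
The class with $z=0$ consists of all $\u\in\NN^E$ for which there is $y$ with $c_{ij}\ge y_i+y_j$ on $E$ and equality on $\supp\u$. This says that $\supp\u$ is a face of the regular triangulation defined by $c$ of the polytope with vertices $\e_i+\e_j$, $ij\in E$ \cite[Chapter 8]{St}. The corresponding factor is the Stanley--Reisner ring of a triangulated ball. It is Cohen--Macaulay of dimension $\dim k[\G]=\dim S/J$ \cite[Chapter 5]{BH}. The other factors are covered by Proposition \ref{cycles}, and Lemma \ref{filter} completes the proof.
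\end{proof}

The first assertion is the known unimodular case. Since $\dim k[\G]=n$ for a connected non-bipartite graph, we obtain the conjecture of \cite{HHKO} in the following stronger form. The examples given there show that the bound is sharp.

\begin{cor}
If $\G$ is connected and non-bipartite and $n\ge6$, then $\depth S/J\ge6$ for every monomial order.
\end{cor}

\section{Critical weighted graphs}

This section contains the matching theory needed for the regularity. Let $\Omega$ be a graph on a vertex set $N$ with positive integer weights $\b$ and generic edge costs $c$. We allow parallel edges but no loops. We call $\Omega$ {\em critical} if for every $i\in N$ there is a matching $R$ with $AR=\b-\e_i$. Such a matching is said to {\em miss} $i$. These weighted graphs occur in the construction of embedded primes in \cite[Section 3]{HLT}.

\begin{lem}\label{connected}
Let $|N|\ge2$ and let $R_i$ be a matching missing $i$ for each $i\in N$. Then the edges of all the $R_i$ form a connected non-bipartite graph on $N$. In particular, there are at least $|N|$ of them.
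\end{lem}

\begin{proof}
A component $B\ne N$ would have odd weight by a choice of $i\in B$ and even weight by a choice of $i\notin B$. For a bipartition, the difference of the weights of the two parts would be both $1$ and $-1$.
\end{proof}

Let $\Omega$ be critical and let $Q_i$ be the cheapest matching missing $i$. Let $U$ be the union of the supports of the $Q_i$ and $\g$ their componentwise minimum. The {\em level} of an edge $e=ij$ is
$$\lambda(e)=c(Q_i)+c(Q_j)+c_e.$$
Let $\Omega_\ell$ be the graph on $N$ formed by the edges of level at most $\ell$.

If $|N|\ge2$, there is also a cheapest $P_i$ with $AP_i=\b+\e_i$. It is the cheapest of the vectors $Q_j+e$, where $e=ij$ runs over the edges at $i$, and $P_i=Q_j+e$ whenever $e$ occurs in $P_i$. Put $\lambda(i)=c(P_i)+c(Q_i)$. Then $\lambda(i)$ is the least level of an edge at $i$. We call $e=ij$ {\em balanced} if $P_i=Q_j+e$ and $P_j=Q_i+e$. In that case $\lambda(e)=\lambda(i)=\lambda(j)$.

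Part (i) of the next theorem is essentially the description of Edmonds' blossoms by levels due to Cygan, Gabow and Sankowski \cite{CGS}; see also \cite{GS}. We prove it together with the estimate (ii).

\begin{Theorem}\label{critical}
Let $\Omega$ be critical and $i\in N$.\par
{\rm (i)} If $B$ is a component of $\Omega_\ell$ with $|B|\ge2$, then $Q_i$ has exactly $(\b(B)-1)/2$ edges of level at most $\ell$ inside $B$, counted with multiplicity.\par
{\rm (ii)} $|Q_i-\g|+|U|\le2(|N|-1)$.\par
{\rm (iii)} If $|U|=|N|$, then all edges of $U$ are balanced and $\b\le A(\g+\one_U)$.
\end{Theorem}

\begin{proof}
We use induction on $|N|$, the case $|N|=1$ being trivial. Let $\lambda_0$ be the least of the numbers $\lambda(j)$ and $K=\{j\mid\lambda(j)=\lambda_0\}$. Since $c$ is generic, the vector $M=P_j+Q_j$ is the same for all $j\in K$. We first describe how the cheapest matchings meet $K$.

Let $j\in K$. By Lemma \ref{walk}, $P_j-Q_j$ is a walk from $j$ to $j$ which is non-negative on the edges at $j$. So an edge $e=jh$ of $M$ occurs in $P_j$. Then $\lambda(h)\le\lambda(e)=\lambda_0$, hence $h\in K$, and by symmetry $e$ is balanced. Thus $|K|\ge2$, no edge of $M$ leaves $K$, and the edges of $M$ inside $K$ are balanced of level $\lambda_0$. Let $U_0$ be the set of these edges. The walk $P_j-Q_j$ uses only edges of $M$, so it stays in $K$. Consequently
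$$Q_j=Q_j'+O\qquad(j\in K),$$
where $Q'_j$ is supported on $U_0$ and $O$ is the part of $M/2$ outside $K$.

Let $h\notin K$. Follow the walk $Q_h-Q_j$ from $h$ until it first reaches a vertex $j'\in K$, and let $\eta$ be the piece so obtained. Its last edge is not in $Q_j$, so $A\eta=\e_{j'}-\e_h$. Since $Q_j$ and $Q_{j'}$ differ only inside $K$, the vector $\eta$ is also a piece of $Q_h-Q_{j'}$. The complementary piece lies in $\ker A$, whence $Q_h=Q_{j'}+\eta$. Thus $Q_h$ has exactly one edge leaving $K$, it does so at $j'$, and the part of $Q_h$ inside $K$ is $Q'_{j'}$.

Now contract $K$ to a vertex $o$ of weight $1$ and delete the edges inside $K$. Give an edge $e$ leaving $K$ at $j$ the cost $c_e+c(Q'_j)$. The new graph $\Omega'$ has generic costs. A matching of $\Omega'$ missing $h\ne o$ lifts to a matching of $\Omega$ missing $h$ of the same cost, by adding the appropriate $Q'_j$. One missing $o$ can be completed by any $Q'_j$. It follows that $\Omega'$ is critical and that its cheapest matchings missing a vertex are $O$ and the images of the $Q_h$, $h\notin K$. In particular, the remaining edges keep their levels. \smallskip

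(i) If $\ell<\lambda_0$, then $\Omega_\ell$ has no edges. Otherwise it contains $U_0$, which connects $K$ by Lemma \ref{connected}. So the components of $\Omega_\ell$ correspond to those of $\Omega'_\ell$. Every $Q_i$ has $(\b(K)-1)/2$ edges inside $K$, all of level $\lambda_0$, and the assertion follows by induction.

(ii) Put $y_j=c(P_j-Q_j)/2$. A balanced edge $e=jh$ satisfies $c_e=y_j+y_h$, so $|U_0|\le|K|$ by genericity. By Lemma \ref{connected}, $|U_0|=|K|$ and $U_0$ is the part of $U$ inside $K$. Let $\g'$ and $M'$ be the restrictions of $\g$ and $M-2\g$ to $U_0$. The entries of $M-2Q_j=P_j-Q_j$, $j\in K$, are at most $2$, hence so are those of $M'$. The sum $|M'|=2|Q'_j-\g'|+1$ is odd, while all entries of $AM'$ are even. So the edges on which $M'$ is odd are odd in number and form a graph with even degrees. There are at least three of them, and therefore $|M'|\le2|K|-3$. This gives
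$$|Q_j'-\g'|+|U_0|\le2(|K|-1).$$
Adding the inequality for $\Omega'$, which has $|N|-|K|+1$ vertices, we obtain (ii).

(iii) If $K\ne N$, Lemma \ref{connected} for $\Omega'$ gives $|U|\ge|K|+(|N|-|K|+1)$. Hence $K=N$ and $U=U_0$. Now apply $A$ to the inequality $M\le2\g+2\cdot\one_U$.
\end{proof}

We return to the graph $\G$ and write $Q_i(\b)$ when the weights vary. The next result says that certain edges which can be added one at a time without disturbing the cheapest matchings can also be added all at once.

\begin{prop}\label{adding}
Let $\Omega=\G_\b$ be critical with vertex set $N$, $|N|\ge2$. Let $W\subseteq V\setminus N$ be an independent set of $\G$. Let $\sigma\subseteq E$ be such that each $e\in\sigma$ is either a balanced edge of $\Omega$, or an edge $iw$ with $i\in N$, $w\in W$ and
$$Q_h(\b+Ae)=Q_h+e\quad\text{for all }h\in N.$$
Then for every $\v\in\NN^\sigma$ we have $Q_h(\b+A\v)=Q_h+\v$ for $h\in N$, and $Q_w(\b+A\v)=P_i+\v-e$ for each edge $e=iw$ of $\v$ with $w\in W$.
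\end{prop}

\begin{proof}
If $e=iw\in\sigma$ with $w\in W$, then $Q_i+e$ is the cheapest perfect matching of $\G_{\b+\e_w}$. So $e$ is determined by $w$. Put $q_w=c(P_i)-c_e$ and $q_h=c(Q_h)$ for $h\in N$. Extend the levels to all edges between these vertices by $\lambda(jh)=q_j+q_h+c_{jh}$. Then every $e\in\sigma$ satisfies $\lambda(e)=\lambda(i)$ for each of its ends $i\in N$. \smallskip

\noindent{\em Claim}. Let $e=iw\in\sigma$ with $w\in W$, and let $wj$ be an edge of level at most $\ell$ with $j\in N$. Then $\lambda(e)\le\ell$, and $i,j$ lie in the same component of $\Omega_\ell$. \smallskip

The graph $\G_{\b+Ae}$ is critical. Its cheapest matchings missing a vertex are $Q_h+e$ for $h\in N$ and $P_i$ for $w$, so its levels are $\lambda+2c_e$. Let $B$ be the component of $w$ in the graph of its edges with $\lambda\le\ell$. By Theorem \ref{critical}(i), the cheapest matching missing $h\in B$ restricts to a matching of this component missing $h$. These restrictions connect $B$ by Lemma \ref{connected}, and the only edge at $w$ which they can contain is $e$. The claim follows.

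Put $\b'=\b+A\v$ and consider the graph of the edges of $\G_{\b'}$ with $\lambda\le\ell$. By the claim and the independence of $W$, each of its components $B'$ with $|B'|\ge2$ consists of a single component $B$ of $\Omega_\ell$ and some vertices of $W$. Here $|B|\ge2$, since $\lambda(i)\le\ell$ implies that $i$ is not isolated in $\Omega_\ell$. Moreover, the ends of an edge of $\v$ with $\lambda>\ell$ are isolated. Hence $\b'(B')-\b(B)$ is twice the number of edges of $\v$ in the component $B'$. By Theorem \ref{critical}(i), $Q_h+\v$ has $(\b'(B')-1)/2$ edges in this component for $h\in N$, and no matching of $\G_{\b'}$ has more.

This holds for every $\ell$. So $Q_h+\v$ minimizes the total level $\lambda(R)=\sum_e\lambda(e)R_e$ among the matchings $R$ of $\G_{\b'}$ which miss some vertex. If $R$ misses $j$, then
$$\lambda(R)=\langle q,\b'\rangle+c(R)-q_j.$$
Therefore $c(R)\ge q_j+c(\v)$. The matchings in the statement attain this bound.
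\end{proof}

\section{Regularity of initial ideals and edge rings}

We now filter $S/J$ by shifted polynomial rings and estimate the shifts by Theorem \ref{critical}. An advantage of initial ideals is that we are free to add edges to the graph.

\begin{lem}\label{extend}
Let $\G'$ be obtained from $\G$ by adding edges, and let $S'$ be its polynomial ring. Then $\reg S/J\le\reg S'/J'$ for some initial ideal $J'$ of $I_{\G'}$.
\end{lem}

\begin{proof}
Extend the order to an elimination order for the new variables. Since $I_{\G'}\cap S=I_\G$, we have $J'\cap S=J$. So the multigraded Betti numbers of $J$ are those of $J'$ in the degrees supported on $E$.
\end{proof}

Until Theorem \ref{separator} we assume that a vertex $s$ is adjacent to all other vertices. The vectors supported on the edges at $s$ are all cheapest. They give a quotient of $S/J$ which is a polynomial ring. Let $\M_1$ be the set of the remaining cheapest matchings.

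For $\u\in\M_1$ put $\b=A\u+\e_s$. Then $\G_\b$ is critical, with $Q_s=\u$. Indeed, let $i\neq s$ be one of its vertices. If $\u$ has an edge $ij$ with $j\ne s$, replace it by $sj$. Otherwise, remove one copy of $is$ and replace an edge $jh$ of $\u$ not containing $s$ by $sj$ and $sh$. In both cases the result misses $i$.

For $t\in\{\pm\e_i\mid i\in V\}$, let $\u+\zeta_t(\u)$ be the cheapest perfect matching of $\G_{\b+t}$ and $\phi_t(\u)=c(\zeta_t(\u))$. This matching exists unless $t=-\e_i$ and $b_i=0$, in which case we put $\phi_t(\u)=\infty$. By Lemma \ref{walk}, $\phi_t$ takes finitely many values. It is non-increasing, because $\u'+\zeta_t(\u)\ge0$ for $\u'\ge\u$. A finite value of $\phi_t$ determines $\zeta_t$. Removing an edge at $j$ from a perfect matching of $\G_{\b+\e_j}$, we also see that
\begin{equation}\label{plus}
\phi_{\e_j}(\u)=\min_{jh\in E}\big(c_{jh}+\phi_{-\e_h}(\u)\big).
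\end{equation}

Let $W\subseteq V\setminus\{s\}$. We say that $t$ is {\em recorded} unless $t=-\e_w$ with $w\in W$. A {\em $W$-class} is a non-empty set of all $\u\in\M_1$ with given values $\phi_t(\u)$ for the recorded $t$. Ordering these tuples of values lexicographically, we can apply Lemma \ref{filter} to the partition of $\M_1$ into $W$-classes, and to the partition of a $W$-class into $W'$-classes for $W'\subseteq W$.

\begin{lem}\label{least}
Every $W$-class has a least element. It is the least vector $\u_0\ge0$ such that $\u_0+\zeta_t\ge0$ for all recorded $t$ with $\phi_t<\infty$.
\end{lem}

\begin{proof}
We have $\u_0\le\u$ for every $\u$ in the class, so $\u_0\in\M$. The condition $\u_0+\zeta_{\e_s}\ge0$ forces $\u_0$ to have an edge not containing $s$. Thus $\u_0\in\M_1$. For recorded $t$ we have $\phi_t(\u_0)\le\phi_t(\u)$ by the choice of $\u_0$, and the reverse inequality by monotonicity.
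\end{proof}

\begin{prop}\label{orthant}
Let $W$ be independent and let $\B$ be a $W$-class whose least element $\u_0$ has no edge meeting $W$. Let $N$, $U$, $\g$ refer to the critical graph $\G_\b$ with $\b=A\u_0+\e_s$. Then $\B=\u_0+\NN^\sigma$ for a set $\sigma\subseteq E$ containing all balanced edges. Moreover, $\g=0$ and
$$\reg k[\B]=|\u_0|\le2(|N|-1)-|U|.$$
\end{prop}

\begin{proof}
Let $\sigma$ consist of the balanced edges and of the edges $e$ with $\u_0+e\in\B$. By convexity, $\B\subseteq\u_0+\NN^\sigma$.

Let $\u_0+e\in\B$. Since $N\cap W=\emptyset$, we have $Q_h(\b+Ae)=Q_h+e$ for all $h\in N$. If both ends of $e$ are in $N$, taking them for $h$ shows that $e$ is balanced. An end $w\notin N$ must lie in $W$, because $\phi_{-\e_w}$ becomes finite at $\u_0+e$. As $W$ is independent, the other end is then in $N$. So Proposition \ref{adding} applies to $\sigma$.

Let $\v\in\NN^\sigma$. Then $\u_0+\v=Q_s(\b+A\v)$ is cheapest, and $\phi_{-\e_h}$ has the same value at $\u_0+\v$ and $\u_0$ for all $h\notin W$. For $w\in W$, the value $\phi_{-\e_w}(\u_0+\v)$ is infinite or equal to $\phi_{-\e_w}(\u_0+e)$, where $e$ is the edge of $\v$ at $w$. Since $\u_0+e\in\B$, formula \eqref{plus} shows that the values $\phi_{\e_j}$ are unchanged as well. Hence $\u_0+\v\in\B$.

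Each matching $\u_0+\zeta_t$ contains some $Q_h$, so it is $\ge\g$. This includes $\u_0=Q_s$. Thus $\u_0-\g$ satisfies the conditions of Lemma \ref{least}, and $\g=0$. The inequality is now Theorem \ref{critical}(ii).
\end{proof}

From now on $\G$ is again arbitrary.

\begin{Theorem}\label{separator}
Let $\emptyset\ne X\subseteq V$ and let $\kappa$ be the number of components of $\G-X$. Then
$$\reg S/J\le n+|X|-\kappa-2.$$
\end{Theorem}

\begin{proof}
By Lemma \ref{extend} we may assume that some $s\in X$ is adjacent to all other vertices. The bound is non-negative, so it suffices to prove it for $k[\M_1]$. We partition $\M_1$ in several steps.

First take a $(V\setminus\{s\})$-class. The walks $\zeta_{\e_j}$, $j\in V$, are constant on it. Their edges form a connected graph $F$ on $V$. Fix a spanning tree of $F$ rooted at $s$. For a component $B$ of $\G-X$, the tree edges leading from the vertices of $B$ toward $s$ are $|B|$ distinct edges meeting $B$. Call $B$ {\em light} if no other edge of $F$ meets $B$. In that case a vertex $w_B\in B$ farthest from $s$ in the tree has degree $1$ in $F$. The vertices $w_B$, one for each light component, form an independent set $W$.

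Partition the class into $W$-classes. If the least element of one of them has edges meeting $W$, delete the vertices met from $W$ and partition that class again. After finitely many steps we reach classes satisfying the assumptions of Proposition \ref{orthant}. Let $\u_0$ be the least element of one of these, with $N$ and $U$ as there. By Lemma \ref{filter} it remains to bound $|\u_0|$.

Put $m=n-|N|$. Let $U^+$ be the union of the supports of all matchings $\u_0+\zeta_t(\u_0)$. It contains $\supp\u_0$, hence every $\supp\zeta_t(\u_0)$, and in particular $F$. For $j\in N$, the matching $P_j$ has at least two edges at $j$, counted with multiplicity, and removing either of them gives some $Q_h$. So $\supp P_j\subseteq U$. For $j\notin N$, the cheapest perfect matching of $\G_{\b+\e_j}$ is some $Q_h$ plus one edge. Hence $|U^+|\le|U|+m$, and Proposition \ref{orthant} gives
\begin{equation}\label{count}
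|\u_0|\le2n-2-m-|U^+|.
\end{equation}

We show that each component $B$ of $\G-X$ contains a vertex outside $N$ or meets at least $|B|+1$ edges of $U^+$. This is clear unless $B$ is light and $w=w_B\in N$. In that case $w$ was deleted from $W$ at some step. By Lemma \ref{least}, some $\zeta_t$ recorded before the deletion is negative on an edge at $w$. Since $t\ne-\e_w$, we have $(A\zeta_t)_w\ge0$, so $\zeta_t$ is positive on another edge at $w$. Both edges belong to $U^+$, and one of them is not in $F$. This proves the assertion.

No edge meets two components of $\G-X$, and each component $B$ meets at least $|B|$ edges of $U^+$. Therefore $m+|U^+|\ge n-|X|+\kappa$, and \eqref{count} gives the bound.
\end{proof}

Taking for $X$ a single vertex we get $\reg S/J\le n-2$. This can be improved by letting the vertex $s$ vary. The result extends the degree bound of \cite{TT} to all syzygies.

\begin{prop}\label{vertices}
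If $n\ge5$, then $\reg S/J\le n-3$.
\end{prop}

\begin{proof}
By Lemma \ref{extend} we may assume that $\G$ is complete. Let $\mathfrak m$ be the maximal homogeneous ideal of $S$. Suppose that $H^i_{\mathfrak m}(S/J)_\alpha\ne0$ for some $\alpha\in\ZZ^E$ with $i+|\alpha|\ge n-2$.

Choose any vertex $s$ and take $W=\emptyset$. Some factor $k[\u_0+\NN^\sigma]$ of the resulting filtration has non-zero $i$-th local cohomology in degree $\alpha$. Then $i=|\sigma|$ and $\alpha\le\u_0-\one_\sigma$, so $|\u_0|\ge n-2$. In particular, $\u_0\in\M_1$. Proposition \ref{orthant} and Lemma \ref{connected} force $|U|=|N|=n$. By Theorem \ref{critical}(iii) we get $U\subseteq\sigma$ and $A\u_0+\e_s\le A\one_U$. Hence $A\alpha\le-\e_s$.

This holds for every $s$, so $2|\alpha|=|A\alpha|\le-n$. Since $i\le\dim S/J=n$, we obtain $n-2\le n/2$, a contradiction.
\end{proof}

\begin{Theorem}\label{main}
For every simple graph $\G$ with at least one edge and every monomial order,
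$$\reg k[\G]\le\reg S/J\le2\nu(\G)-2.$$
In particular, every reduced Gr\"obner basis of $I_\G$ consists of binomials of degree at most $2\nu(\G)-1$.
\end{Theorem}

\begin{proof}
The first inequality is \cite[Theorem 3.3.4]{HH1}. Both $\reg S/J$ and $\nu=\nu(\G)$ are additive over the components, so we may assume that $\G$ is connected. If $n=2\nu$, we use the bound $n-2$. If $n=2\nu+1$, then either $n=3$ and $J=0$, or Proposition \ref{vertices} applies. Let $n\ge2\nu+2$. By the Tutte--Berge formula \cite[Theorem 24.1]{Sc} there is a set $X$ such that $\G-X$ has $|X|+n-2\nu$ components of odd order. Since $\G$ is connected, $X\neq\emptyset$, and Theorem \ref{separator} gives the assertion.
\end{proof}

We can now answer the question of \cite{HH2}.

\begin{cor}
Let $m\ge1$. There is a connected graph $\G$ with $\nu(\G)=m$ and $\reg k[\G]=r$ if and only if $0\le r\le2m-2$.
\end{cor}

\begin{proof}
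Only the existence remains to be shown. For $r=0$ take an edge, and for $r=1$ a $4$-cycle. For $r\ge2$ take two triangles joined by a path of length $r-2$. Then $\ker A$ is spanned by a vector with entries $\pm1$ on the triangles and $\pm2$ on the path. So $I_\G$ is generated by one binomial of degree $r+1$, and the regularity is $r$. This graph has $r+3$ vertices, hence matching number at most $m$. Attaching a path with two new vertices raises the matching number by one and only adds free variables to the edge ring. Repeating this, we reach $m$.
\end{proof}

Finally, let $I$ be the edge ideal of $\G$ and $\R=\bigoplus_{j\ge0}I^jt^j$ its Rees algebra. As in \cite{HH3}, we give degree $1$ to the generators $x_i$ and $x_ix_jt$.

\begin{cor}
$\reg\R\le2\nu(\G)$, with equality if $\G$ is a disjoint union of triangles.
\end{cor}

\begin{proof}
The algebra $\R$ is isomorphic to the edge ring of the graph obtained from $\G$ by adding a vertex $s$ adjacent to all others. Choose $X\subseteq V$ as in the Tutte--Berge formula and apply Theorem \ref{separator} to $X\cup\{s\}$. This gives the bound.

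Let $\R_+=\bigoplus_{j\ge1}I^jt^j$. Then $I\R\cong\R_+(-1)$ and $\R/\R_+$ is a polynomial ring. It follows that $\reg\R/I\R\le\max\{\reg\R,1\}$. For one triangle, $\R$ is a complete intersection of two quadrics. So $\reg\R=\reg\R_+=2$ and $\reg I\R=3$, whence $\reg\R/I\R=2$. For $m$ disjoint triangles, the associated graded ring $\R/I\R$ is the tensor product of those of the triangles, and so has regularity $2m$. Therefore $\reg\R\ge2m$.
\end{proof}

\end{document}
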